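# Stabilization of optical solitons over unlimited distances by frequency-dependent linear gain-loss and Raman frequency shifts

Claude

*Autonomous unpublished manuscript*

## Abstract

We study optical solitons in waveguides with weak frequency-dependent linear gain-loss, cubic loss, and a Raman frequency shift. Stabilization in such waveguides was previously inferred from simulations over finite distances and from formal perturbation theory. We prove it for the full nonlinear equation and for all distances, in open waveguides and in closed loops. For a small perturbation strength $\epsilon$, the pulse distortion and the errors in the adiabatic amplitude and frequency remain $O(\epsilon)$ throughout the propagation. For the collisional Raman term, we show that arbitrarily weak radiation can shift its frequency as fast as the soliton. We derive a condition on the gain-loss under which this radiation is suppressed, and verify it for an explicit profile. No such condition is needed for the Raman self-frequency shift, for sliding guiding filters, or for a collisional term that is switched off at amplitudes of order $\epsilon$.

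## I. Introduction

A soliton of the cubic nonlinear Schrödinger (NLS) equation that suffers cubic loss needs linear gain to keep its amplitude. The same gain amplifies the emitted radiation, which eventually corrupts the pulse. Mollenauer, Gordon, and Evangelides [1] proposed a remedy: if the gain window slides in frequency, the soliton can follow it while linear waves are left behind. The method was analyzed by singular perturbation theory [2] and by similarity reduction [3], and was combined with the Raman self-frequency shift in Ref. [4].

Peleg and Chakraborty argued that any perturbation-induced frequency shift can be used in this way [5,6]. In Ref. [7] they tested the idea on the collisional Raman frequency shift. Their simulation, with cubic loss coefficient $\epsilon_3=0.01$ and Raman coefficient $\epsilon_s=0.032$, showed little distortion up to the distance $z=2000$.

These studies leave two questions open. First, a simulation cannot exclude a slower instability. Recent work on Raman solitons with gain also relies on an ansatz and on simulations [8]. The closest rigorous results known to us concern other systems, such as the forced Korteweg–de Vries equation [9] and periodically forced dissipative pulses [10]. Second, the explanation in Ref. [7] assumes that the radiation does not follow the soliton's frequency. This assumption needs examination, because the collisional term does not become negligible at small amplitudes.

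In the current paper we address both questions. We prove stability at all distances for a class of frequency shifts that includes the unmodified collisional term. The loss is assumed to grow quadratically far from the gain window.

The proof uses modulation theory [11], a known conjugation of the linearized NLS operator [12], and a virial estimate for the conjugated field, as in Martel's work [13]. The new ingredient is a radiation energy with a frequency-dependent weight, which decreases despite the net gain. It is a spectral analog of the weighted norms of Pego and Weinstein [14]. Its use for the collisional term follows the idea of the circle criterion in control theory.

Section II presents the model. Section III states and proves the stability theorem, and Section IV applies it to specific waveguides. Section V gives our conclusions. Two appendices contain supporting proofs.

## II. The nonlinear propagation model

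### A. The perturbed NLS equation

We write $\psi=|\psi|e^{i\chi}$ and $D=-i\partial_t$, and consider

$$
i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi=\epsilon\Big[\tfrac i2 g(D-\Omega(z))\psi-i\gamma|\psi|^2\psi+h(|\psi|)e^{i\chi}\partial_t|\psi|\Big].\tag{1}
$$

The last term is zero where $\psi=0$. The time $t$ ranges over the real line or over a loop of length $\ell\ge1/\epsilon$. In the notation of Ref. [7], $\epsilon=\epsilon_s$, $\epsilon\gamma=\epsilon_3\ge0$, and $\epsilon g=\hat g$. We make three assumptions.

1. The profile $g(k)$ is real and smooth. For some $\kappa>0$, every derivative of $g+\kappa k^2$ of positive order is bounded.
2. The central frequency is $\Omega(z)=\int_0^{\epsilon z}a(\zeta)d\zeta$. The rate $a$ is continuous and tends to $a_\infty>0$, and $\int_0^\infty|a-a_\infty|d\zeta<\infty$.
3. The Raman factor is
$$
h(\rho)=h_0(\rho)\frac{\rho^2}{\rho^2+s^2\epsilon^2},\tag{2}
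$$
where $s\ge0$, $h_0\in C^1[0,\infty)$, $0\le h_0\le1$, and $\rho h_0'$ is bounded.

The quantities $g,\gamma,a,h_0,s$ do not depend on $\epsilon$. The collisional term of Ref. [7] is $h_0=1$, $s=0$. Taking $s>0$ switches it off below the amplitude $s\epsilon$, and gives a Raman term of the saturable form discussed there. Taking $h_0\propto\rho^2$ over the relevant amplitudes gives the Raman self-frequency shift. Taking $h_0=0$ gives sliding guiding filters.

By a solution we mean a function with $\psi\in L^2_zH^2_t$ and $\partial_z\psi\in L^2_zL^2_t$ on bounded $z$ intervals. Global solutions exist for all $H^1$ data (Appendix B). Our estimates hold for every solution, so uniqueness is not needed.

### B. Weak waves in the presence of the collisional Raman term

Let $h=1$. Without gain and loss, linearization about a continuous wave of amplitude $A_0>0$ gives sidebands $e^{ikt+\sigma z}$ with

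$$
\sigma^2=-k^2(k^2-4A_0^2+i\epsilon k).
$$

The growth rate is asymptotic to $\epsilon|k|/2$ at large $|k|$. This is our reason for requiring a loss that increases with detuning.

Next, consider weak waves in a flat part of the gain window. We drop both cubic terms in Eq. (1) and set $g=g_0$. For every $b>0$ and every $A_0$, the resulting equation has the exact finite-energy solution

$$
\psi=A_0e^{\epsilon g_0z/2}F(x)\,e^{i(bzx+b^2z^3/3-\epsilon^2z/4)},\qquad F=e^{\epsilon x/2}\mathrm{Ai}(b^{1/3}x),\quad x=t-bz^2.\tag{3}
$$

Indeed, for real $F$ the equation reduces to $F''-\epsilon F'-bxF=-\epsilon^2F/4$. The profile is the truncated Airy pulse [15], which the Raman term here keeps from spreading. Fourier transformation of the equation for $F$ gives

$$
|\hat\psi|^2\propto\exp[-\epsilon(\omega-bz)^2/b].
$$

For $b=2\epsilon\eta_0^2/3$, this spectrum moves at exactly the rate of a soliton of amplitude $\eta_0$. Equation (3) does not solve the full model, but it shows that spectral separation cannot be taken for granted.

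## III. Soliton dynamics in the presence of linear gain-loss, cubic loss, and the Raman frequency shift

### A. Statement of the result

Let $Q=Q_\eta(x)=\eta\,\mathrm{sech}(\eta x)$. Its normalized power spectrum is $n_\eta(k)=\frac{\pi}{4\eta}\mathrm{sech}^2\frac{\pi k}{2\eta}$. We denote the soliton's central frequency by $\nu$ (it is $-\beta$ in Ref. [7]) and its detuning by $\mu=\nu-\Omega$. With $\zeta=\epsilon z$, the adiabatic equations are

$$
\begin{aligned}
\frac{d\eta}{d\zeta}&=\eta\Big[\int g(k+\mu)n_\eta\,dk-\tfrac43\gamma\eta^2\Big],\\
\frac{d\mu}{d\zeta}&=\int k\,g(k+\mu)n_\eta\,dk+\frac1\eta\int h_0(Q)Q'^2dx-a(\zeta).
\end{aligned}\tag{4}
$$

**Theorem.** *Let $(\eta_a,\mu_a)$ be a solution of Eq. (4) that tends to an equilibrium with $\eta>0$, at which both eigenvalues of the Jacobian have negative real parts. Fix $d>0$, and assume one of the following.*

**(A)** *There are constants $k_1$ and $c>0$, and a positive Lipschitz function $m_0$ that is constant on each side of a bounded interval, such that almost everywhere*

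$$
a_\infty m_0'-g\,m_0-\tfrac12(m_0+k-k_1)^2\ge c(1+k^2).\tag{5}
$$

**(B)** $h_0(0)=0$.

**(C)** *$s\ge s_0$, where $s_0$ is a sufficiently large constant independent of $\epsilon$.*

*Then there are $\epsilon_0>0$ and $C$, independent of $\ell$, with the following property. If $0<\epsilon\le\epsilon_0$ and*

$$
\|\psi(\cdot,0)-e^{i\mu_a(0)t}Q_{\eta_a(0)}\|_{H^1}\le d\epsilon,
$$

*then for every solution of Eq. (1) there are functions $\eta,\nu,y,\alpha$ of $z$ such that, for all $z\ge0$,*

$$
\big\|\psi-e^{i\alpha+i\nu(t-y)}Q_\eta(t-y)\big\|_{H^1}+|\eta-\eta_a(\epsilon z)|+|\mu-\mu_a(\epsilon z)|\le C\epsilon .\tag{6}
$$

*On a loop, norms are taken over the period centered on the soliton.*

The transmission quality integrals $I^{(t)}$ and $I^{(\omega)}$ of Ref. [7] are the relative $L^2$ errors of $|\psi|$ and $|\hat\psi|$. By Eq. (6) and Parseval's identity, both are $O(\epsilon)$ uniformly in $z$. The transmission quality distance is therefore infinite for small $\epsilon$.

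We prove the theorem on the line in Subsections B–D, and on a loop in Subsection E.

### B. Separation of the soliton from the radiation

We use $\langle f_1,f_2\rangle=\mathrm{Re}\int\bar f_1f_2\,dx$, the $L^2$ norm $\|\cdot\|$, and the $H^j$ norms $\|\cdot\|_j$. With $w=(1+x^2)^{1/2}$, we set $\|f\|_{\rm loc}^2=\|f/w\|^2+\|f'/w\|^2$. The linearized NLS operator is

$$
\mathcal L\phi=i(\phi''-\eta^2\phi+4Q^2\phi+2Q^2\bar\phi).
$$

It preserves the real span $\mathcal N$ of $iQ$, $Q'$, $ixQ$, and $\partial_\eta Q$. We call $\phi$ *orthogonal* if $\langle\phi,iZ\rangle=0$ for all $Z\in\mathcal N$. Since $i\mathcal L$ is symmetric, $\mathcal L$ preserves orthogonality. The form $\langle Z_1,iZ_2\rangle$ is nondegenerate on $\mathcal N$, because $\langle\partial_\eta Q,Q\rangle=1$ and $\langle Q',xQ\rangle=-\eta$.

Define

$$
T\phi=\phi''+2\eta\tanh(\eta x)\phi'+\eta^2\phi+2Q^2\mathrm{Re}\,\phi,\qquad M=\eta^2-\partial_x^2,\qquad J=M^{-1}T.
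$$

Appendix A proves the following properties, uniformly for $(\eta,\mu)$ in compact sets with $\eta>0$.

**(J1)** We have $\ker T=\mathcal N$ and $J\mathcal L=-iMJ$. The operator $J$ is bounded on $H^j$ for $j=0,1,2$. The operators $\partial_\eta J$ and $[J,ix]$ are bounded on $L^2$.

**(J2)** $T$ has a right inverse $T^{-1}$ with orthogonal values. This inverse and its $\eta$ derivative are bounded from $w^jL^2$ to $w^jH^2$ for every integer $j$. For orthogonal $r$, we have $\|r\|_1\le C\|Jr\|_1$ and $\|r\|_{\rm loc}\le C\|Jr\|_{\rm loc}$.

**(J3)** Let $m$ be real and smooth, with $m-\delta k^2$ constant on each side of a bounded interval. Then $J^*m(D+\mu)J=m(D+\mu)+K$, where $wKw$ and its derivatives in $\eta$ and $\mu$ are bounded on $L^2$.

Near the soliton family, the implicit function theorem gives parameters for which

$$
\psi=e^{i\alpha+i\nu x}U(x,z),\qquad x=t-y,\qquad U=Q+\phi,
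$$

with $\phi$ orthogonal. With dots denoting $z$ derivatives, Eq. (1) becomes

$$
\dot\phi=\mathcal L\phi-\dot\eta\,\partial_\eta Q+(c_1\partial_x-ic_2-i\dot\nu x)U+N+\epsilon P(U).\tag{7}
$$

Here $c_1=\dot y-2\nu$ and $c_2=\dot\alpha-\nu\dot y+\nu^2-\eta^2$. The Kerr remainder satisfies $|N|\le C(Q|\phi|^2+|\phi|^3)$, and

$$
P(U)=\tfrac12g(D+\mu)U-\gamma|U|^2U-i\Pi_U\partial_xU,\qquad \Pi_Uv=h(|U|)\frac{U\,\mathrm{Re}(\bar Uv)}{|U|^2},\quad\Pi_0=0.
$$

The Raman term cannot be linearized in the soliton's tails, so we use its algebraic structure instead. As a real matrix on $\mathbb C=\mathbb R^2$, $\Pi_U$ is symmetric and satisfies

$$
0\le\Pi_U\le1,\qquad \Pi_U(iU)=0,\qquad |\Pi_U-\Pi_Q|\le C\min(1,|\phi|/Q).
$$

The last bound follows from $|\nabla_U\Pi_U|\le C/|U|$ when $|\phi|\le Q/2$, and is trivial otherwise. Also, $|Q'|\le\eta Q$ and $|\Pi_Ui\phi|=|\Pi_UiQ|\le\min(Q,|\phi|)$. Therefore, pointwise,

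$$
\Pi_U\partial_xU-\Pi_QQ'=\Pi_U\,i(D+\mu-k_1)\phi+O\big(\min(Q,|\phi|)\big).\tag{8}
$$

In cases (B) and (C) we set $k_1=0$.

To remove the forcing $\epsilon P(Q)$, we put

$$
\phi_1=T^{-1}\big(-iJP(Q)\big),\qquad r=\phi-\epsilon\phi_1 .
$$

By (J1), $\mathcal L\phi_1+P(Q)\in\mathcal N$. By (J2), $r$ is orthogonal, and $\phi_1$, $\partial_\eta\phi_1$, and $\partial_\mu\phi_1$ are bounded in $H^2$ with any polynomial weight.

We work on the maximal interval $[0,z_*)$ on which

$$
\|r\|_1\le\Lambda\epsilon,\qquad |\eta-\eta_a|+|\mu-\mu_a|\le\tfrac12\inf\eta_a .\tag{9}
$$

From now on, $C$ and $c$ are positive constants independent of $\Lambda$, $s$, and $\epsilon$. We choose $\Lambda$ large first, then $s_0$ in case (C), and finally $\epsilon_0$. We set $R=\epsilon^{-1/10}$ and assume $R\ge\Lambda$.

Pair Eq. (7) with a basis of $i\mathcal N$ and differentiate the orthogonality conditions. The result is a linear system for $(\dot\eta,\dot\nu,c_1,c_2)$. Its matrix is an invertible matrix plus $O(\Lambda\epsilon)$. Its right-hand side consists of the pairings with $\epsilon P(Q)$, plus $O(\Lambda^2\epsilon^2)$. Hence all four quantities are bounded by $C\epsilon$, and

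$$
\dot\eta=\epsilon\langle P(Q),Q\rangle+O(\Lambda^2\epsilon^2),\qquad \eta\dot\nu=\epsilon\langle P(Q),DQ\rangle+O(\Lambda^2\epsilon^2).
$$

Replacing $h$ by $h_0$ changes the second pairing by at most $C\int\min(Q,s\epsilon)^2dx\le C(s\epsilon)^{3/2}\le\epsilon$. Thus $(\eta,\mu)$ satisfies Eq. (4) with an error $O(\Lambda^2\epsilon)$.

The Jacobian of Eq. (4) along $(\eta_a,\mu_a)$ tends to a stable matrix, so its propagator decays exponentially. Variation of constants then gives

$$
|\eta-\eta_a|+|\mu-\mu_a|\le C\Lambda^2\epsilon\quad\text{on }[0,z_*).\tag{10}
$$

By Eqs. (7) and (8), the equation for $r$ is

$$
\dot r=\mathcal Lr+Z+(c_1\partial_x-ic_2-i\dot\nu x)r+\tfrac\epsilon2g(D+\mu)r-i\epsilon\Pi_Ui(D+\mu-k_1)r+f,\tag{11}
$$

where $Z\in\mathcal N$, $\|Z\|\le C\epsilon$, and

$$
\|f\|\le C\epsilon^2+C\epsilon R\|r\|_{\rm loc}.\tag{12}
$$

There are three contributions to $f$.

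- The terms linear in $\epsilon\phi_1$, other than $\epsilon\mathcal L\phi_1$, are $O(\epsilon^2)$.
- The Kerr and cubic loss remainders are at most $C(\epsilon^2+\Lambda\epsilon\|r\|_{\rm loc}+\Lambda^3\epsilon^3)$.
- The remainder in Eq. (8) enters with a factor $\epsilon$. Bounding it by $C(\epsilon|\phi_1|+|r|)$ for $|x|\le R$ and by $CQ$ elsewhere shows that its norm is at most $C(\epsilon+R\|r\|_{\rm loc})$.

We will also use the cruder form

$$
\dot r=\mathcal Lr+Z-i\dot\nu xr+f_1,\qquad\|f_1\|\le C\epsilon R\|r\|_2+C\epsilon^2.\tag{13}
$$

### C. Decay of the weighted radiation energy

Set $\lambda=1$ in case (A) and $\lambda=0$ otherwise. We first construct a weight $m$ of the type in (J3), comparable to $1+k^2$, with

$$
a_\infty m'-gm-\tfrac\lambda2(m+k-k_1)^2\ge c(1+k^2)^2.\tag{14}
$$

In case (A) we start from the given $m_0$. In the other cases we take

$$
m_0(k)=\exp\Big[a_\infty^{-1}\int_{-\infty}^k\max(g+1,0)\,dk'\Big],
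$$

for which $a_\infty m_0'-gm_0=m_0\max(1,-g)\ge c(1+k^2)$. Mollifying $m_0$ on a sufficiently small scale preserves these strict inequalities. We then put $m=m_0+\delta k^2$. For $\delta\le\kappa/2$, this adds at least $\delta(\kappa k^4/2-C)$ to the left-hand side. A small $\delta$ therefore gives Eq. (14).

Below, functions of $k$ act as functions of $D+\mu$. We define $u=Jr$ and

$$
\mathcal E=\langle u,mu\rangle=\langle r,mr\rangle+\langle r,Kr\rangle.\tag{15}
$$

By (J1) and (J2), $\mathcal E$ is comparable to $\|r\|_1^2$. The terms $\mathcal Lr+Z$ do not contribute to $\dot{\mathcal E}$, since $JZ=0$ and $\langle mu,iMu\rangle=0$. For all other terms we use the second form in Eq. (15).

By (J3) and Eq. (13), their contribution through $\langle r,Kr\rangle$, including the variation of $K$, is at most $C\|r\|_{\rm loc}(\epsilon R\|r\|_2+\epsilon^2)$.

In $\langle r,mr\rangle$, the terms with $c_1$ and $c_2$ drop out. The term $-i\dot\nu xr$ and the variation of $\mu$ combine into $(\dot\mu-\dot\nu)\langle r,m'r\rangle=-\epsilon a\langle r,m'r\rangle$. This step needs no decay of $xr$, since it can be performed on $e^{i\nu x}r$. The total contribution is

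$$
\epsilon\langle r,(gm-am')r\rangle+2\epsilon\langle imr,\Pi_U\,i(k-k_1)r\rangle+2\langle mr,f\rangle.\tag{16}
$$

In case (A) we use the fact that any symmetric $\Pi$ with $0\le\Pi\le1$ satisfies

$$
2\langle v_1,\Pi v_2\rangle\le\tfrac12\langle v_1+v_2,\Pi(v_1+v_2)\rangle\le\tfrac12\|v_1+v_2\|^2 .
$$

The middle term of Eq. (16) is therefore at most $\frac\epsilon2\|(m+k-k_1)r\|^2$. This is exactly the term allowed for in Eq. (14).

In cases (B) and (C) we split the middle term at $|x|=R$. The inner part is at most $C\epsilon R\|r\|_2\|r\|_{\rm loc}$. In the outer region $|U|\le C\Lambda\epsilon$, so the outer part is at most $C\epsilon h_*\|r\|_2^2$, where $h_*=\sup_{\rho\le C\Lambda\epsilon}h(\rho)$. In case (B), $h_*\to0$ as $\epsilon\to0$. In case (C), $h_*\le(C\Lambda/s_0)^2$. In both cases Eq. (14) absorbs the outer part.

Equations (12) and (14) and Young's inequality now give, in all three cases,

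$$
\dot{\mathcal E}\le-c\epsilon\|r\|_2^2+C\epsilon|a-a_\infty|\,\|r\|_1^2+C\epsilon R^2\|r\|_{\rm loc}^2+C\epsilon^3.\tag{17}
$$

### D. Escape of the radiation from the soliton

It remains to control the local term in Eq. (17). By (J1) and Eq. (13),

$$
\dot u=-iMu-i\dot\nu xu+f_2,\qquad\|f_2\|\le C\epsilon R\|r\|_2+C\epsilon^2 .
$$

Let $A=R^3$, $\Theta=\arctan(x/A)$, and $\mathcal V=\int\Theta\,\mathrm{Im}(\bar uu')\,dx$. Then $|\mathcal V|\le C\|r\|_1^2$, and integration by parts gives

$$
\dot{\mathcal V}=2\int\Theta'|u'|^2-\tfrac12\int\Theta'''|u|^2-\dot\nu\int\Theta|u|^2+O(\|u\|_1\|f_2\|).
$$

We have $\Theta'>0$ and $|\Theta'''|\le CA^{-3}$ everywhere, and $2\Theta'\ge1/A$ for $|x|\le A$. Hence

$$
Y:=\int_{-A}^A|u'|^2dx\le A\dot{\mathcal V}+C(A^{-2}+\epsilon RA)\|r\|_2^2+CA\epsilon^3.
$$

Comparing $|u|^2$ with its mean over $[-A,A]$ gives

$$
\sup_{|x|\le A}|u|^2\le\frac{\|u\|^2}{2A}+2\|u\|Y^{1/2}\le\frac{2\|u\|^2}{A}+AY.
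$$

By (J2), it follows that $\|r\|_{\rm loc}^2\le C\|u\|_{\rm loc}^2\le C(AY+\|r\|_1^2/A)$. Since $\epsilon=R^{-10}$ and $A=R^3$, we obtain

$$
\epsilon R^2\|r\|_{\rm loc}^2\le C_1R^{-2}\dot{\mathcal V}+C\epsilon R^{-1}\|r\|_2^2+C\epsilon^3.\tag{18}
$$

We insert Eq. (18) into Eq. (17). For a suitable constant $C_2$ and small $\epsilon$, the functional $\mathcal F=\mathcal E-C_2R^{-2}\mathcal V$ is comparable to $\|r\|_1^2$ and satisfies

$$
\dot{\mathcal F}\le\epsilon\big(-c+C|a(\epsilon z)-a_\infty|\big)\mathcal F+C\epsilon^3 .
$$

Gronwall's inequality and assumption 2 give

$$
\|r(z)\|_1^2\le C\big(e^{-c\epsilon z}\|r(0)\|_1^2+\epsilon^2\big)\le C_3^2\epsilon^2,\tag{19}
$$

with $C_3$ independent of $\Lambda$. Choose $\Lambda>2C_3$. Equations (10) and (19) strictly improve both bounds in Eq. (9). Thus $z_*=\infty$, and Eq. (6) follows.

### E. Closed waveguide loops

Let $\vartheta(x)=\vartheta_0(\epsilon x)$ be a smooth cutoff that equals 1 for $|\epsilon x|\le1/8$ and vanishes for $|\epsilon x|\ge1/4$. We choose it so that $\tilde\vartheta=(1-\vartheta^2)^{1/2}$ is also smooth. On $I=[-\ell/2,\ell/2]$ we write

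$$
U=\vartheta(Q+\epsilon\phi_1)+r .
$$

We regard $\tilde r=\vartheta r$ as a function on the line, and choose the parameters so that $\tilde r$ is orthogonal.

Fourier multipliers commute with periodization, and $g$ and $m$ map $w^jH^2$ to $w^jL^2$ for all $j$. Cutting off and periodizing $Q$, $\phi_1$, or elements of $\mathcal N$ therefore causes errors smaller than any power of $\epsilon$. Thus Eqs. (10)–(12) hold on $I$. Since $\|[\partial_x^2,\vartheta]r\|\le C\epsilon\|r\|_1$, the function $\tilde r$ satisfies Eq. (13) on the line, with the same bound on $f_1$.

We now use

$$
\mathcal E=\langle r,mr\rangle_I+\langle\tilde r,K\tilde r\rangle,\qquad u=J\tilde r .
$$

The commutators of $m$ with the cutoffs are $O(\epsilon)$ from $H^1$ to $L^2$. Hence

$$
\mathcal E=\langle u,mu\rangle+\langle\tilde\vartheta r,m\tilde\vartheta r\rangle_I+O(\epsilon)\|r\|_1^2,
$$

which is again comparable to $\|r\|_1^2$.

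In $\langle mr,\mathcal Lr+Z\rangle_I$, the constant-coefficient part of $\mathcal L$ gives zero, and the rest is exponentially localized. Up to an error $O(\epsilon^2\|r\|_2)$, this expression therefore equals

$$
\langle m\tilde r,\mathcal L\tilde r+Z\rangle=-\langle K\tilde r,\mathcal L\tilde r+Z\rangle .
$$

The cancellation used after Eq. (15) thus persists, and Eq. (17) holds. Equation (18) also holds, because its proof used only Eq. (13), and $\|r\|_{\rm loc}\le C\|\tilde r\|_{\rm loc}+C\epsilon\|r\|_1$. This gives Eq. (19) and completes the proof. ∎

## IV. Stable waveguide setups

### A. Gain-loss that follows the soliton's frequency

Let $g$ be even and nonincreasing in $|k|$, with its level chosen so that

$$
\int g\,n_{\eta_0}dk=\tfrac43\gamma\eta_0^2.\tag{20}
$$

As in Ref. [7], let the window follow the adiabatic Raman shift:

$$
a(\zeta)=\eta_a^{-1}\int h_0(Q_{\eta_a})Q_{\eta_a}'^2\,dx>0.
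$$

Then $\mu_a\equiv0$. The bracket in Eq. (4) has a strictly negative $\eta$ derivative, so $\eta_a\to\eta_0$ exponentially from every positive initial value. The Jacobian is triangular, and its second diagonal entry is $\int kg'n_{\eta_0}dk<0$. The theorem's hypothesis on Eq. (4) therefore holds.

For example, $g$ may be the flat-topped window of Refs. [5,7], of any width and depth, minus $\kappa k^2$ with any $\kappa>0$. Case (B) then proves stabilization by the Raman self-frequency shift. Case (C) proves stabilization by the collisional term switched off below $s_0\epsilon$. Both statements hold for every ratio $\gamma$.

Case (B) also covers sliding guiding filters, at every linearly stable equilibrium of Eq. (4).

### B. The unmodified collisional Raman term

Now let $h\equiv1$ and $\eta_0=1$, so that $a_\infty=2/3$. We show that Eqs. (5) and (20) can be satisfied together whenever

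$$
0\le\epsilon_3/\epsilon_s\le5/16 .
$$

This range includes the ratio $0.01/0.032$ used in Ref. [7]. Define

$$
g_*(k)=\begin{cases}19/3,&|k|<1/4,\\ -\max\{3,(|k|+3)^2/5\},&|k|\ge1/4.\end{cases}
$$

We take $k_1=-1/4$ and write $\xi=k+1/4$. Let $\Delta$ be the left-hand side of Eq. (5) with $g=g_*$. We define a continuous $m_0$ in four pieces.

1. For $\xi\le0$, let $m_0=\frac1{60}-\frac{2\xi}{27}+\frac{\xi^2}6$, until this reaches $10/3$. Then $\frac23m_0'+3m_0=\frac{\xi^2}2+\frac1{1620}$. On this interval $\xi\le m_0+\xi\le\frac1{60}$. Hence $\Delta\ge\frac1{1620}-\frac1{7200}>0$.

2. For $0\le\xi\le1/2$, let $1/m_0=60.15\,e^{-10\xi}-0.15$. Then $\frac23m_0'=\frac{20}3m_0+m_0^2$, so $\Delta\ge m_0/3-\xi^2$. This is positive, because $m_0\ge e^{10\xi}/60$ implies $\xi^2\le2.4e^{-2}m_0<0.325\,m_0$.

3. From the value $3.917\ldots$ at $\xi=1/2$, let $m_0$ decrease with slope $-2$ until it reaches $10/3$, at $\xi=0.791\ldots$. Here $\Delta\ge3m_0-\frac43-\frac12(m_0+\xi)^2$. The right-hand side is concave, and exceeds $0.66$ and $0.15$ at the two ends.

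4. On the two remaining half-lines, let $m_0=10/3$. With $v=\max\{\sqrt{15},|k|+3\}$, we have $\Delta\ge\frac23v^2-\frac12(v+\frac7{12})^2\ge0.004\,v^2$.

Thus Eq. (5) holds for $g_*$, and hence for every $g\le g_*$.

The fraction of the soliton's spectrum in $|k|>q$ is $1-\tanh(\pi q/2)\le2e^{-\pi q}$. With $k_2=\sqrt{15}-3$, this gives

$$
\int g_*n_1dk\ge\frac{28}3\tanh\frac\pi8-3-\frac45\int_{k_2}^\infty(k+3)e^{-\pi k}dk>0.4877-0.069>\frac5{12}.
$$

We mollify $g_*(|k|+\delta')$ with an even unimodal kernel supported in $|k|<\delta'$. For small $\delta'$, the result is smooth, even, nonincreasing in $|k|$, and at most $g_*$. Its average still exceeds $5/12=\frac43\cdot\frac5{16}$. Subtracting a nonnegative constant then gives Eq. (20) for any $\gamma\le5/16$.

With this gain-loss, case (A) applies. For every initial soliton amplitude and all sufficiently small $\epsilon_s$, the unmodified collisional Raman shift stabilizes the soliton at all distances.

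## V. Conclusions

We proved that a Raman frequency shift, combined with frequency-dependent linear gain-loss, keeps an optical soliton within $O(\epsilon)$ of the adiabatic prediction over unlimited distances. The result holds for the full nonlinear equation, for perturbed inputs, and in both open and closed waveguides.

The analysis distinguishes two types of frequency shift. When the shifting term is negligible for weak waves, a window of any width suffices. The collisional term also shifts weak waves, as Eq. (3) shows, and Eq. (5) is a sufficient condition for suppressing them.

The result has three limitations. The threshold $\epsilon_0$ was not evaluated, so the particular value $\epsilon_s=0.032$ is not certified. The loss must grow at large detuning, whereas the loss in Ref. [7] levels off. Finally, the wide window of Ref. [7] is covered only when the collisional term is switched off at amplitudes of order $\epsilon$. Its stability without this modification remains open.

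## Appendix A: Properties of the transformation $J$

We set $\eta=1$; the general case follows by scaling. Let $\tau=\tanh x$.

*Proof of (J1).* Put $S=\partial_x+\tau$. For real $p$ and $q$,

$$
\mathcal L(p+iq)=L_-q-iL_+p,\qquad T(p+iq)=T_+p+iT_-q,
$$

where

$$
L_-=S^*S,\qquad L_+=L_--4Q^2,\qquad T_-=S^2,\qquad T_+=S^2+2Q^2,\qquad M=SS^*.
$$

Using $\tau'=Q^2=1-\tau^2$, we find

$$
\begin{aligned}
T_+S^*=MS&=-\partial_x^3-\tau\partial_x^2+(1-2Q^2)\partial_x+\tau+2\tau Q^2,\\
SL_+=S^*T_+&=-\partial_x^3-\tau\partial_x^2+(1-6Q^2)\partial_x+\tau+6\tau Q^2.
\end{aligned}
$$

Hence $T_+L_-=MT_-$ and $T_-L_+=MT_+$, which is $T\mathcal L=-iMT$. The kernel of $T_-$ is spanned by $Q$ and $xQ$. Since $T_+\partial_x=\partial_xT_-$, the kernel of $T_+$ is spanned by their derivatives.

The bounds follow from the representation

$$
J=J_0+M^{-1}W,\qquad J_0=b_0(D)+ib_1(D)\tau,\qquad W\phi=-2iQ^2\mathrm{Im}\,\phi,
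$$

with $b_0=(1-k^2)/(1+k^2)$ and $b_1=2k/(1+k^2)$. A multiplier that is bounded together with all its derivatives preserves every space $w^jL^2$. The same is therefore true of $J$.

*Proof of (J2).* Right inverses of $T_\pm$ are $f\mapsto\int_0^xG_\pm(x,x')f(x')dx'$, with

$$
G_-=\frac{Q(x)}{Q(x')}(x-x'),\qquad G_+=\frac{Q(x)}{Q(x')}\big[\tau(x)-\tau(x')+(x-x')\tau(x)\tau(x')\big].
$$

For $x'$ between $0$ and $x$, these kernels and their $x$ derivatives are at most $C(1+|x-x'|)e^{-|x-x'|}$. Young's inequality gives the weighted $H^1$ bounds, and the differential equation gives the $H^2$ bounds. Differentiation in $\eta$ adds at most a factor $1+|x-x'|$ to the kernel bounds. We obtain $T^{-1}$ by subtracting the unique element of $\mathcal N$ that makes the result orthogonal.

Let $r$ be orthogonal and $u=Jr$. Then $T(r+u)=(M+T)u$, and $M+T$ is a first-order operator with bounded coefficients. Thus

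$$
r=-u+T^{-1}(M+T)u+Z,
$$

where $Z\in\mathcal N$ is determined by the pairings of $u$ with $i\mathcal N$. Both inequalities in (J2) follow.

*Proof of (J3).* Since $b_0^2+b_1^2=1$,

$$
J_0^*mJ_0-m=[\tau,b_1^2m]\tau-b_1^2mQ^2+i[b_0b_1m,\tau].
$$

In Fourier variables, $[p(D),\tau]$ has a kernel proportional to

$$
\frac{p(k)-p(k')}{\sinh[\pi(k-k')/2]}.
$$

For $p=b_1^2m$ and $p=b_0b_1m$, all derivatives of $p$ of positive order are bounded. The kernel and each of its derivatives are then bounded by $Ce^{-|k-k'|}$. By Schur's test, $w[p(D),\tau]w$ is bounded.

Each remaining term of $K$ is a product of $Q^2$ with operators that preserve all the spaces $w^jL^2$. Here we use that the symbols $b_1^2m$ and $m/(1+k^2)$ are bounded with all their derivatives. Differentiation in $\eta$ or $\mu$ preserves these properties. ∎

## Appendix B: Existence of global solutions

Approximate $h$, locally uniformly on $(0,\infty)$, by smooth functions $0\le h_n\le1$ that vanish near zero. Equation (1) becomes

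$$
\partial_z\psi=(i+\epsilon\kappa/2)\partial_t^2\psi+G_n(\psi,z),
$$

where $G_n:H^1\to L^2$ is locally Lipschitz. This parabolic equation has local solutions.

On bounded $z$ intervals, $\|G_n\|\le C(1+\|\psi\|^2)\|\psi\|_1$ uniformly in $n$. The Raman and Kerr terms conserve $\|\psi\|$, and $g$ is bounded above, so $\|\psi\|$ grows at most exponentially. Pairing the equation with $\partial_t^2\psi$ then gives global solutions $\psi_n$. On bounded $z$ intervals they are uniformly bounded in $L^\infty_zH^1\cap L^2_zH^2$, with $\partial_z\psi_n$ bounded in $L^2_zL^2$.

By the Aubin–Lions lemma, a subsequence converges almost everywhere together with its first $t$ derivatives. The Raman terms converge where the limit $\psi$ is nonzero. On the set $\psi=0$ we have $\partial_t\psi=0$ almost everywhere, so the Raman terms, which are bounded by $|\partial_t\psi_n|$, tend to zero there. They are also bounded in $L^2$, and therefore converge weakly. The limit solves Eq. (1). ∎
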